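\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\underline{d}}
\newcommand{\od}{\overline{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Critical growth for triangular systems]{The critical growth for global wellposedness of triangular Reaction-Advection-Anisotropic-Diffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

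\begin{abstract}
We prove global existence and uniqueness of bounded solutions for systems of $P$ reaction-advection-diffusion equations with a triangular structure whose reaction terms may grow like $\exp(|c|^\gamma)$. The diffusion tensors are only measurable, the drifts may be unbounded and the domain is Lipschitz. The growth condition is $\gamma\Lambda<1$, where $\Lambda=\sum_{i<P}(1-\ud_i/\od_{i+1})^+$ and $\ud_i,\od_i$ are the ellipticity constants of the $i$-th tensor. As an application, we treat combustion models with several reactants. Finally, we show that $1/\Lambda$ is the critical exponent: for every choice of constant scalar diffusivities, blow-up in finite time occurs for some smooth triangular reaction terms as soon as $\gamma\Lambda>1$. For two species it occurs even for autonomous reaction terms $(-g,g)$ with $g\geq0$.
\end{abstract}
\maketitle

\section{Introduction}

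The concentrations $c=(c_1,\ldots,c_P)$ in a reacting mixture are governed by the balances
\begin{equation*}
\pa_t c_i+\divv(-D_i\nabla c_i+c_iu_i)=f_i(t,x,c),
\end{equation*}
in which $D_i$ is a diffusion or dispersion tensor, $u_i$ a velocity and $f_i$ a production rate. Three typical situations indicate what an existence theory should allow for.
\begin{enumerate}[(i)]
\item {\it Heterogeneous media.} In a layered porous material the $D_i$ are anisotropic and jump across interfaces.
\item {\it Migration.} Velocities which are computed from further equations are often controlled only in Lebesgue norms.
\item {\it Thermal activation.} If one unknown is a temperature, the Frank-Kamenetskii approximation of the Arrhenius law makes the $f_i$ grow exponentially.
\end{enumerate}
The simplest model for (iii) is
\begin{equation}\label{model}
\left.
\begin{array}{rcr}
\pa_tc_1-d_1\Delta c_1&=&-g(c_1,c_2),\\[1mm]
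\pa_tc_2-d_2\Delta c_2&=&g(c_1,c_2),
\end{array}\right\}
\end{equation}
with $g\geq0$ and $g(0,\cdot)=0$. It has a triangular structure: both $f_1$ and $f_1+f_2$ are bounded above. A bound on the sum alone does not exclude blow-up \cite{PS}.

For triangular systems of {\em polynomial} growth, global existence was obtained in \cite{HMP,Mo} for constant diffusivities; see also \cite{Pi}. Bothe, Fischer, Pierre and Rolland \cite[Theorem 1]{BFPR} proved it on $C^2$ domains for continuous tensors with $\nabla D_i,u_i\in L^\infty(0,T;L^r(\Omega))$, $r>\max\{2,N\}$. Fitzgibbon, Morgan, Tang and Yin \cite{FMTY} then allowed bounded measurable coefficients and triangular inequalities of any order $\rho<1+2/N$. Polynomial growth is assumed there as well.

Faster growth has mainly been studied for \eqref{model}. On $\R^N$, no restriction is needed if $d_2\leq d_1$ \cite{MP}. For $d_1<d_2$, subexponential rates are treated in \cite{HY,LRR,LR} and exponential ones in \cite{Ba,HLV}. The best results known to us allow $g\leq C\exp(Cc_2^\gamma)$ with
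\begin{equation}\label{two}
\gamma<\frac{d_2}{d_2-d_1}.
\end{equation}
They are due to Wang \cite{Wa} on $\R^N$ and to Douaifia and Abdelmalek \cite{DA} on smooth bounded convex domains. It is asked in \cite{DA} whether the assumptions on the domain can be relaxed and whether \eqref{two} can be improved.

In this paper we determine the critical growth for any number of species. Theorem~\ref{main} replaces the polynomial growth in \cite{BFPR,FMTY} by $\exp(C|c|^\gamma)$ with $\gamma\Lambda<1$, for an explicit number $\Lambda<P-1$. It holds under no-flux conditions for measurable tensors, unbounded drifts, Lipschitz domains and all orders $\rho<1+2/N$. For \eqref{model} the condition reduces to \eqref{two}. An application to combustion is given in Corollary~\ref{cor}.

We then prove that the exponent cannot be raised. For any constant scalar diffusivities and any $\gamma$ with $\gamma\Lambda>1$, there is a smooth, mass conserving, triangular system of growth $\exp(|c|^\gamma)$ which blows up (Proposition~\ref{blow}). For $P\geq3$, subexponential growth can therefore be enough for blow-up. We also construct blow-up for \eqref{model} itself, for every $\gamma>d_2/(d_2-d_1)$ (Proposition~\ref{auto}). We know of no earlier example of blow-up for a triangular system with $\rho=1$, positive diffusivities and no-flux conditions. Global existence without growth conditions is claimed for certain systems in the preprint \cite{Ko}; by Proposition~\ref{auto}, no such statement can cover all systems \eqref{model}.

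\section{Main Results}

Let $\Omega\subset\R^N$, $N\geq1$, be a bounded connected Lipschitz domain with outer normal $\nu$. Let $P\geq2$, $0<T\leq\infty$ and $Q_t=(0,t)\times\Omega$. We study, for $i=1,\ldots,P$,
\begin{equation}\label{sys}
\left.
\begin{array}{rcll}
\pa_tc_i+\divv\big(-D_i(t,x)\nabla c_i+c_iu_i(t,x)\big)&=&f_i(t,x,c)&\text{on }Q_T,\\[1mm]
\big(-D_i\nabla c_i+c_iu_i\big)\cdot\nu&=&0&\text{on }(0,T)\times\pa\Omega,\\[1mm]
c_i(0,\cdot)&=&c_i^0&\text{on }\Omega,
\end{array}\right\}
\end{equation}
under the following hypotheses.
\begin{enumerate}[\bf (H1)]
\item $c^0\in L^\infty(\Omega;\R^P_+)$.\smallskip
\item $D_i:Q_T\to\R^{N\times N}$ is measurable and, for some $0<\ud_i\leq\od_i<\infty$,
$$\langle D_i\xi,\xi\rangle\geq\ud_i|\xi|^2,\qquad |D_i\xi|^2\leq\od_i\langle D_i\xi,\xi\rangle\qquad\text{for all }\xi\in\R^N.$$
For symmetric $D_i$ this means $\ud_iI\leq D_i\leq\od_iI$.\smallskip
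\item For some $q,r\in(2,\infty)$ with $2/q+N/r<1$, the norms $\|u_i\|_{L^q(J;L^r(\Omega))}$ are bounded uniformly over all intervals $J\subset(0,T)$ of length at most $1$.\smallskip
\item $f:Q_T\times\R_+^P\to\R^P$ is measurable. For $y$ in any bounded set, $f(t,x,y)$ is bounded and Lipschitz in $y$, uniformly in $(t,x)$. Moreover $f_i(t,x,y)\geq0$ if $y_i=0$.\smallskip
\item There are a lower triangular matrix $Q=[q_{ij}]$ with $q_{ii}>0$, a vector $b\in\R_+^P$ and $\rho\in[1,1+2/N)$ such that
$$Qf(t,x,y)\leq\Big(1+\sum_jy_j\Big)^\rho\, b .$$
If $\rho>1$, we also require that, for some $e\in(0,\infty)^P$ and $b_0\geq0$,
\begin{equation}\label{mass}
\langle e,f(t,x,y)\rangle\leq b_0\Big(1+\sum_jy_j\Big).
\end{equation}
\item $f_i(t,x,y)\leq K\exp(K|y|^\gamma)$ for all $i$, with constants $K,\gamma>0$ such that
\begin{equation*}
\gamma\Lambda<1,\qquad\text{where }\ \Lambda:=\sum_{i=1}^{P-1}\Big(1-\frac{\ud_i}{\od_{i+1}}\Big)^+ .
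\end{equation*}
\end{enumerate}
As $\Lambda<P-1$, the value $\gamma=1/(P-1)$ is admissible for all tensors.

For sparse $Q$ a smaller number can be used. Write $j\to i$ if $j<i$ and $(Q^{-1})_{ij}<0$, and put $\lambda_{ji}=(1-\ud_j/\od_i)^+$. Let $\Lambda_Q$ be the maximum of $\lambda_{i_1i_2}+\ldots+\lambda_{i_{m-1}i_m}$ over all chains $i_1\to\ldots\to i_m$, the empty sum being $0$. From $(1-xy)^+\leq(1-x)^++(1-y)^+$ for $x,y>0$ we get $\lambda_{ji}\leq\lambda_{jk}+\lambda_{ki}$. Hence $\Lambda_Q\leq\Lambda$.

As in \cite{BFPR}, we call $c$ a weak solution on $[0,T')$ if, for all $t<T'$ and all $i$,
$$c_i\in C([0,t];L^2(\Omega))\cap L^\infty(Q_t)\cap L^2(0,t;H^1(\Omega))$$
and, for all $\psi\in C^\infty(\overline{Q_t})$ with $\psi(t)=0$,
$$-\int_\Omega c_i^0\psi(0)+\int_{Q_t}\big(-c_i\pa_t\psi+(D_i\nabla c_i-c_iu_i)\cdot\nabla\psi\big)=\int_{Q_t}f_i(\cdot,\cdot,c)\psi .$$

\begin{theorem}\label{main}
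Assume {\bf (H1)-(H6)}. Then \eqref{sys} has exactly one nonnegative weak solution on $[0,T)$. For $t<T$ it satisfies
\begin{equation}\label{est}
\|c\|_{L^\infty(Q_t)}\leq C,
\end{equation}
where $C$ depends only on $\Omega$, $\|c^0\|_{L^\infty(\Omega)}$, the constants in {\bf (H2)}, {\bf (H3)}, {\bf (H5)}, {\bf (H6)}, and an upper bound for $\sup_{s\leq t}\|c(s)\|_{L^1(\Omega)}$. In particular, $c$ is bounded on $Q_T$ if $T<\infty$, and also if $T=\infty$ and \eqref{mass} holds with $b_0=0$.

The same is true if $\Lambda$ is replaced by $\Lambda_Q$ in {\bf (H6)}. If $\od_{i+1}<\ud_i$ for all $i<P$, then {\bf (H6)} can be omitted.
\end{theorem}

If the hypotheses hold for each finite $T$, with constants depending on $T$, we obtain a solution on $[0,\infty)$. This covers the setting of \cite[Theorem 1]{BFPR}. Drifts which are unbounded in time are admitted together with anisotropic tensors, a case left open in \cite[Remark 1]{BFPR}.

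The proof combines three ingredients. The first is a two-sided Gaussian estimate for the linear problem in which the Gaussian rates are arbitrarily close to $\ud_i$ and $\od_i$ (Proposition~\ref{gauss}). The second is a comparison of two Gaussian potentials up to a power of a logarithm (Lemma~\ref{log}), whose idea is that of \cite{DA}. The third is an $L^p$-estimate by the energy functions of \cite{MT,FMTY} (Lemma~\ref{lp}), which controls the right-hand side in {\bf (H5)}. We then apply the comparison successively to the defects in the $P$ inequalities of {\bf (H5)}.

As an application, consider reactants $C_1,\ldots,C_{P-1}$ which are consumed in $R$ exothermic reactions, and let $c_P$ be the temperature. With stoichiometric coefficients $\alpha_j\in\N_0^{P-1}\setminus\{0\}$ and constants $k_j,E_j,h_j>0$, the production rates are
\begin{equation}\label{comb}
f_i=-\sum_{j=1}^R\alpha_j^ir_j\quad(i<P),\qquad f_P=\sum_{j=1}^Rh_jr_j,\qquad r_j(y)=k_je^{E_jy_P}\prod_{i<P}y_i^{\alpha_j^i}.
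\end{equation}

\begin{corollary}\label{cor}
Assume {\bf (H1)-(H3)} with $T=\infty$. Then \eqref{sys} with the rates \eqref{comb} has a unique global nonnegative weak solution, which is bounded on $(0,\infty)\times\Omega$.
\end{corollary}

We turn to the optimality of {\bf (H6)}. Let
$$\Lambda_*:=\sum_{i=1}^{P-1}\Big(1-\frac{\od_i}{\ud_{i+1}}\Big)^+ .$$
Note that $\Lambda_*=\Lambda$ if $D_i=d_iI$ with constants $d_i=\ud_i=\od_i$.

\begin{proposition}\label{blow}
Assume {\bf (H2)}, {\bf (H3)}, $\gamma\Lambda_*>1$ and $0<T_*<\min\{1,T\}$. Then there is $f\in C^\infty(\R\times\R^N\times\R^P;\R^P)$ satisfying {\bf (H4)} and
$$f_1+\ldots+f_i\leq0\quad(i<P),\qquad f_1+\ldots+f_P=0,\qquad |f(t,x,y)|\leq K\exp(|y|^\gamma),$$
such that, for some constant positive initial data, the solution of \eqref{sys} exists on $[0,T_*)$ and $\|c_P(t)\|_{L^\infty(\Omega)}\to\infty$ as $t\to T_*$.
\end{proposition}

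Letting all ratios $d_i/d_{i+1}$ tend to $0$, we see that {\em $1/(P-1)$ is exactly the largest exponent $\gamma$ for which global existence holds regardless of the diffusions}.

The reaction terms in Proposition~\ref{blow} depend on $(t,x)$, as is allowed in \cite{BFPR}. For two species a finer construction removes this dependence.

\begin{proposition}\label{auto}
Let $0<d_1<d_2$ and $\gamma>d_2/(d_2-d_1)$. There are $g\in C^\infty(\R^2)$ with
$$0\leq g(y_1,y_2)\leq Ky_1\exp(y_2^\gamma)\quad\text{on }\R_+^2$$
and smooth positive initial data such that the solution of \eqref{model} on $\Omega=(-\pi,\pi)$ with homogeneous Neumann conditions blows up in finite time.
\end{proposition}

\begin{remark}
The solution in Proposition~\ref{auto} is also a solution on any cylinder $(-\pi,\pi)\times\Omega'$, so blow-up occurs in every dimension. We do not decide the borderline case $\gamma\Lambda=1$, the range between $1/\Lambda$ and $1/\Lambda_*$ for general tensors, or the case of products $g=y_1h(y_2)$ beyond \eqref{two}.
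\end{remark}

Below, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $C$ denotes positive constants which may change from line to line.

\section{Estimates for the linear problem}

Let $D,u$ satisfy {\bf (H2)}, {\bf (H3)} with constants $\ud,\od$. We extend them by $\ud I$ and $0$ to all $t\in\R$ and consider
\begin{equation}\label{lin}
\pa_tw+\divv(-D\nabla w+wu)=F,\qquad(-D\nabla w+wu)\cdot\nu=0 .
\end{equation}
The inequalities of H\"older and Young and the Gagliardo-Nirenberg inequality $\|w\|_{2r/(r-2)}\leq C\|w\|_{H^1}^{N/r}\|w\|_2^{1-N/r}$ give, for every $\eta>0$,
\begin{equation}\label{form}
\|u(t)w\|_2^2\leq\eta\|\nabla w\|_2^2+C_\eta\Theta(t)\|w\|_2^2,\qquad\Theta(t):=1+\|u(t)\|_r^{2r/(r-N)} .
\end{equation}
Since $2r/(r-N)<q$, the integrals of $\Theta$ over intervals of length $1$ are uniformly bounded.

For $w(s)\in L^2(\Omega)$ and $F\in L^2$, problem \eqref{lin} has a unique solution in $C([s,t];L^2)\cap L^2(s,t;H^1)$, and $\pa_tw\in L^2(s,t;(H^1)')$. For bounded $u$ this is Lions' theorem \cite[Chapter 3]{LM}. The general case follows from the case $u=0$ by contraction on short intervals, thanks to \eqref{form}. Let $U(t,s)$ be the solution operator for $F=0$. Duhamel's formula holds, and testing with $w^-$ shows that $U(t,s)$ preserves nonnegativity.

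Let $|x-y|_\Omega$ be the infimum of the lengths of the curves joining $x$ and $y$ in $\Omega$. As $\Omega$ is Lipschitz, we have $|x-y|\leq|x-y|_\Omega\leq C|x-y|$, and $|\Omega\cap B(x,\ell)|\geq\ell^N/C$ for $x\in\Omega$, $\ell\leq2$. We set
$$\Gamma_d(\tau,x,y)=\tau^{-N/2}\exp\Big(-\frac{|x-y|_\Omega^2}{4d\tau}\Big).$$

\begin{proposition}\label{gauss}
Let $0<a<\ud$ and $A>\od$. There is $C$, depending only on $\Omega,a,A$ and the constants in {\bf (H2)}, {\bf (H3)}, such that for $0<t-s\leq1$ and $0\leq\phi\in L^2(\Omega)$,
$$\frac1C\int_\Omega\Gamma_a(t-s,\cdot,y)\phi(y)\,dy\leq U(t,s)\phi\leq C\int_\Omega\Gamma_A(t-s,\cdot,y)\phi(y)\,dy .$$
\end{proposition}

The methods are classical: exponential weights \cite{Da} for the upper bound, and Nash's logarithmic estimate \cite{Na} along a path, in the spirit of \cite{NS}, for the lower bound. We give the proof because the values of $a$ and $A$ are essential here.

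\begin{proof}
We may assume that $u$ is bounded. Indeed, truncating $u$ does not increase the norms in {\bf (H3)}, and the corresponding solutions converge in $C([s,t];L^2)$ by the energy estimate.

{\it Step 1: Harnack's inequality.} We use the following result \cite[Theorems 2--4]{AS}. Weak solutions of $\pa_tw=\divv(D\nabla w+wu')+u''\cdot\nabla w$, with $D$ as in {\bf (H2)} and $u',u''$ as in {\bf (H3)}, are locally H\"older continuous. Nonnegative ones satisfy the parabolic Harnack inequality on interior cylinders of radius at most $1$, with a constant depending only on $N$ and the constants in these hypotheses.

Near $\pa\Omega$, flatten the boundary by a volume preserving bi-Lipschitz map and reflect evenly. This turns a solution of the no-flux problem into an interior solution of an equation of the same type. For $0<h\leq1$ put $B_x=\Omega\cap B(x,2\sqrt h)$. A chain of a bounded number of cylinders then gives
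\begin{equation}\label{har}
\sup_{B_x}w(t')\leq C\inf_{B_x}w(t'+h)
\end{equation}
for each solution $w\geq0$ of \eqref{lin} with $F=0$ on $(t'-h,\infty)\times\Omega$. The same holds, with time reversed, for the adjoint problem
$$-\pa_sw=\divv(D^{\sf T}\nabla w)+u\cdot\nabla w,\qquad D^{\sf T}\nabla w\cdot\nu=0.$$

The functional $\phi\mapsto(U(t,s)\phi)(x)$ is positive on $L^2(\Omega)$, hence it is represented by some $0\leq G(t,x;s,\cdot)\in L^2(\Omega)$. For $s<s'<t$ we have $G(t,x;s,\cdot)=U(s',s)^*G(t,x;s',\cdot)$, so $G$ solves the adjoint problem in $(s,y)$. Let $\tau=t-s\leq1$ and $h=\eps\tau$, where $\eps\leq1/4$ will be chosen small. Applying \eqref{har} once in each pair of variables, we find
\begin{equation}\label{sand}
\frac{1}{Ch^{N/2}}\sup_{B_x}U(t-h,s+h)\one_{B_y}\leq G(t,x;s,y)\leq\frac{C}{h^{N}}\int_{B_x}U(t+h,s-h)\one_{B_y}.
\end{equation}

{\it Step 2: upper bound.} Let $\psi\in W^{1,\infty}(\Omega)$ with $|\nabla\psi|\leq\alpha$, and let $w$ solve \eqref{lin} with $F=0$. Put $n=\|e^\psi w\|_2$ and $E=\int_\Omega e^{2\psi}\langle D\nabla w,\nabla w\rangle$. By {\bf (H2)}, and \eqref{form} applied to $e^\psi w$,
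\begin{align*}
\frac12(n^2)'&=-\int_\Omega e^{2\psi}(D\nabla w-wu)\cdot(\nabla w+2w\nabla\psi)\\
&\leq-E+2\alpha n(\od E)^{1/2}+\eta(E+\alpha^2n^2)+C_\eta\Theta n^2
\leq\Big(\frac{\od}{1-\eta}+\eta\Big)\alpha^2n^2+C_\eta\Theta n^2 .
\end{align*}
Fix $\eta$ such that $A':=\od/(1-\eta)+\eta<A$. Let $\psi$ be $\alpha$ times the distance to $B_y$, and let $L$ be the distance between $B_x$ and $B_y$, both measured with $|\cdot|_\Omega$. Gronwall's lemma yields
$$\int_{B_x}U(t+h,s-h)\one_{B_y}\leq Ch^{N/2}\exp\big(A'\alpha^2(1+2\eps)\tau-\alpha L\big).$$
For the best $\alpha\geq0$ the exponent equals $-L^2/(4A'(1+2\eps)\tau)$. Since $L\geq|x-y|_\Omega-C\sqrt h$, we have $L^2\geq(1-\eps)|x-y|_\Omega^2-C_\eps\tau$. For small $\eps$, \eqref{sand} thus gives $G\leq C\Gamma_A$.

{\it Step 3: lower bound.} There are $\kappa,\ell_0\in(0,1)$ and a smooth vector field $X$ with $|X|\leq1$ such that
$$B(x'+\ell X(x'),\kappa\ell)\subset\Omega\qquad\text{for }x'\in\Omega,\ 0<\ell\leq\ell_0 .$$
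To see this, take $X=\sum_j\chi_je_j$, where $(\chi_j)$ is a partition of unity subordinate to Lipschitz charts and $e_j$ is the axis of the interior cones in the $j$-th chart. For $|\omega|<1$, the point $x'+\ell X(x')+\kappa\ell\omega$ is reached by the successive steps $\ell\chi_j(x')(e_j+\kappa\omega)$, none of which leaves $\Omega$.

Let $\ell=\sqrt h\leq\sqrt\eps\leq\ell_0$. Join $y$ to $x$ by a curve $\zeta_0:[s+h,t-h]\to\Omega$ of constant speed and of length at most $(1+\eps)|x-y|_\Omega$. Then $\zeta=\zeta_0+\ell X(\zeta_0)$ satisfies $|\zeta'|\leq(1+C\sqrt\eps)|x-y|_\Omega/\tau$. Fix $\varphi_0\in C_c^\infty(B(0,1))$ with $\int\varphi_0^2=1$ and put
$$\varphi(t',x')=(\kappa\ell)^{-N/2}\varphi_0\Big(\frac{x'-\zeta(t')}{\kappa\ell}\Big).$$
Let $w=U(\cdot,s+h)\one_{B_y}$ and, for $\delta>0$, let $v=\log(w+\delta)$ and $\tilde u=uw/(w+\delta)$. We test the equation for $w$ with $\varphi^2/(w+\delta)$. For fixed $a'\in(a,\ud)$, Young's inequality and \eqref{form} give
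\begin{align*}
\frac{d}{dt'}\int_\Omega\varphi^2v&=\int_\Omega(D\nabla v-\tilde u)\cdot(\varphi^2\nabla v-2\varphi\nabla\varphi)+\int_\Omega\varphi^2\,\zeta'\cdot\nabla v\\
&\geq\int_\Omega\varphi^2\big(a'|\nabla v|^2-|\zeta'||\nabla v|\big)-C\int_\Omega\big(|\nabla\varphi|^2+|u|^2\varphi^2\big)
\geq-\frac{|\zeta'|^2}{4a'}-C\Big(\frac1h+\Theta\Big).
\end{align*}
At $t'=s+h$ the support of $\varphi$ lies in $B_y$, so $\int\varphi^2v\geq0$. At $t'=t-h$ it lies in $B_x$. Integrating in time and letting $\delta\to0$, we obtain
$$\log\sup_{B_x}w(t-h)\geq-(1+C\sqrt\eps)^2\frac{|x-y|_\Omega^2}{4a'\tau}-\frac C\eps .$$
For small $\eps$, \eqref{sand} gives $G\geq\Gamma_a/C$.
\end{proof}

For measurable $\mu\geq0$, extended by zero outside its domain of definition, we introduce the potentials
$$\GG_d\mu(t,x)=\int_{t-1}^t\int_\Omega\Gamma_d(t-s,x,y)\mu(s,y)\,dy\,ds .$$
The next lemma adapts \cite[Theorem 2.3]{DA}, where the same interpolation and dyadic decomposition are used for Neumann heat kernels on convex domains. The case $\lambda=0$ is the kernel comparison of \cite{MP}.

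\begin{lemma}\label{log}
Let $a,A>0$ and $\lambda\in[0,1)$ with $\lambda>1-a/A$. If $0<h\leq1$ and $\mu\geq0$ vanishes for $s>t-h$, then
$$\|\GG_A\mu(t)\|_\infty\leq C\Big(1+\log\frac1h\Big)^\lambda\|\GG_a\mu(t)\|_\infty,\qquad C=C(\Omega,a,A,\lambda).$$
\end{lemma}

\begin{proof}
If $\lambda=0$, then $\Gamma_A\leq\Gamma_a$. Otherwise define $B>0$ by $1/A=(1-\lambda)/a+\lambda/B$. Then $\Gamma_A=\Gamma_a^{1-\lambda}\Gamma_B^\lambda$, and H\"older's inequality gives $\GG_A\mu\leq(\GG_a\mu)^{1-\lambda}(\GG_B\mu)^\lambda$. For $k\geq1$ and $2^{-k}<\tau\leq2^{1-k}$,
$$\Gamma_B(\tau,x,y)\leq C\int_\Omega\Gamma_{4B}(2^{-k},x,x')\,\Gamma_a(\tau,x',y)\,dx',$$
as one sees by integrating only over $|x'-y|_\Omega\leq2^{-k/2}$. Since $\int_\Omega\Gamma_{4B}(2^{-k},x,x')dx'\leq C$, the times with $2^{-k}<t-s\leq2^{1-k}$ contribute at most $C\|\GG_a\mu(t)\|_\infty$ to $\GG_B\mu(t,x)$. At most $1+\log_2(1/h)$ values of $k$ contribute.
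\end{proof}

\section{Proof of Theorem \ref{main}}

Let $U_i(t,s)$ be the solution operator associated with $D_i,u_i$. From now on, $\Theta$ is the sum of the $P$ corresponding functions in \eqref{form}.

\medskip\noindent{\it Local existence and uniqueness.}
By Proposition~\ref{gauss}, the $U_i(t,s)$ are uniformly bounded on $L^\infty(\Omega)$ for $t-s\leq1$. By {\bf (H4)}, the equations
$$c_i(t)=U_i(t,0)c_i^0+\int_0^tU_i(t,s)f_i(s,\cdot,c^+(s))\,ds$$
can therefore be solved by contraction in $L^\infty$. The existence time is bounded below in terms of $\|c^0\|_\infty$, uniformly with respect to the initial time. Since $f_i(\cdot,\cdot,c^+)\geq0$ where $c_i\leq0$, testing with $c_i^-$ and using \eqref{form} gives $c_i\geq0$. Every nonnegative weak solution satisfies these integral equations, so uniqueness follows from Gronwall's lemma in $L^\infty(\Omega)$.

We thus have a maximal solution on some $[0,T^*)$, which is unbounded if $T^*<T$. Set $W=\sum_ic_i$.

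\medskip\noindent{\it Estimates in $L^p$.}
The function $H$ in the next proof is the energy function of \cite{MT,FMTY}.

\begin{lemma}\label{lp}
Assume {\bf (H1)-(H5)}. Then $\|W(t)\|_1\leq Ce^{Ct}$ on $[0,T^*)$. If $t_1<T^*$ and $\|W(t)\|_1\leq m$ on $[0,t_1]$, then $\|W(t)\|_{N+2}\leq C$ on $[0,t_1]$, where $C$ depends only on $m$, $\Omega$, $\|c^0\|_\infty$ and the constants in {\bf (H2)}, {\bf (H3)}, {\bf (H5)}.
\end{lemma}

\begin{proof}
Let $p=N+2$. For a large $M\geq1$ put $\theta_P=M$ and $\theta_i=M\theta_{i+1}^{2p}$. For $\beta\in\N_0^P$ let $\omega_\beta=\binom{|\beta|}{\beta}\prod_i\theta_i^{\beta_i^2}$ and $\vartheta^\beta_i=\theta_i^{2\beta_i+1}$. The polynomial $H(y)=\sum_{|\beta|=p}\omega_\beta y^\beta$ is comparable to $(\sum_iy_i)^p$ on $\R_+^P$, and
$$\pa_iH=p\sum_{|\beta|=p-1}\omega_\beta y^\beta\vartheta_i^\beta,\qquad
\pa_{ij}H=p(p-1)\sum_{|\beta|=p-2}\omega_\beta y^\beta\,\vartheta_i^\beta\vartheta_j^\beta\,\theta_i^{2\delta_{ij}} .$$
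For $|\beta|\leq p-1$ and $i<j$ we have $\vartheta_i^\beta\geq M\vartheta_j^\beta$. The matrix $(Q^{\sf T})^{-1}$ is upper triangular with positive diagonal, so $(Q^{\sf T})^{-1}\vartheta^\beta\in\R_+^P$ for large $M$. By {\bf (H5)},
$$\langle\vartheta^\beta,f\rangle=\langle(Q^{\sf T})^{-1}\vartheta^\beta,Qf\rangle\leq C\Big(1+\sum_jy_j\Big)^\rho .$$
In particular \eqref{mass} also holds when $\rho=1$. Integrating the equations over $\Omega$ and using \eqref{mass} gives the first assertion.

Next, for $\eta_1,\ldots,\eta_P\in\R^N$ and large $M$,
$$\sum_{i,j}\theta_i^{2\delta_{ij}}\langle D_i\eta_i,\eta_j\rangle\geq\big(M^2\min_i\ud_i-P\max_i\od_i\big)\sum_i|\eta_i|^2\geq\sum_i|\eta_i|^2 .$$
With $\eta_i=\vartheta_i^\beta\nabla c_i$ this yields $\sum_{i,j}\pa_{ij}H(c)\langle D_i\nabla c_i,\nabla c_j\rangle\geq W^{p-2}\sum_i|\nabla c_i|^2$. Test the $i$-th equation with $\pa_iH(c)$ and sum over $i$. For $E=\int_\Omega H(c)$, Young's inequality gives
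$$E'+\frac12\sum_i\int_\Omega W^{p-2}|\nabla c_i|^2\leq C\sum_i\int_\Omega|u_i|^2W^p+C\int_\Omega(1+W^{p-1+\rho}).$$
Let $Z=W^{p/2}$ and $I(l)=\int_\Omega W^l$. By \eqref{form},
\begin{equation}\label{en}
E'+C^{-1}\|Z\|_{H^1}^2\leq C\Theta E+C+CI(p-1+\rho).
\end{equation}
The convexity of $\log I$ and the Gagliardo-Nirenberg inequality $\int Z^{2+4/N}\leq C\|Z\|_{H^1}^2\|Z\|_2^{4/N}$ imply
$$I\big(p+\tfrac2N\big)I(p)^{2/N}\leq I\big(p+\tfrac{2p}N\big)I(1)^{2/N}\leq C\|Z\|_{H^1}^2I(p)^{2/N}m^{2/N}.$$
So $I(p+2/N)\leq C\|Z\|_{H^1}^2$. As $p-1+\rho<p+2/N$, the last term in \eqref{en} can be absorbed, and we get
$$E'+C^{-1}E^{1+\kappa}\leq C\Theta E+C,\qquad\kappa=2/(Np).$$
On an interval $[t_0,t]$ of length at most $1$, the function $\tilde E=E\exp(-C\int_{t_0}^{\,\cdot}\Theta)$ is comparable to $E$ and satisfies $\tilde E'+C^{-1}\tilde E^{1+\kappa}\leq C$. Hence $E(t)\leq C+C\min\{E(t_0),(t-t_0)^{-1/\kappa}\}$. We conclude by taking $t_0=(t-1)^+$.
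\end{proof}

\noindent{\it Estimate in $L^\infty$.}
Assume {\bf (H6)} with $\gamma\Lambda_Q<1$. Choose $\eps>0$ such that $\gamma(\Lambda_Q+P\eps)<1$ and $\lambda_{ji}+\eps<1$ for all $j<i$. Then choose $0<a_i<\ud_i$ and $A_i>\od_i$ such that $1-a_j/A_i<\lambda_{ji}+\eps$ for all $j<i$.

Let $t_1<T^*$ and $M=\|c\|_{L^\infty(Q_{t_1})}$. Fix $t\in(0,t_1]$ and put $t_0=(t-1)^+$. Let $\zeta\equiv1$ if $t\leq1$, and $\zeta(s)=s-t_0$ otherwise. On $(t_0,t)$ the function $\zeta c_i$ solves the $i$-th linear problem with right-hand side $F_i=\zeta f_i+\zeta'c_i$ and initial value $c_i^0$ or $0$. By {\bf (H5)} and {\bf (H6)},
$$(QF)_i\leq g:=C(1+W)^\rho,\qquad F_i\leq F^*:=K\exp(KM^\gamma)+M .$$
We set $h=1/(1+F^*)$ and introduce the defects
$$\mu_i=\big(g-(QF)_i\big)\one_{\{t_0<s<t-h\}}\geq0 .$$
For $s<t-h$ we have $F_i=\sum_{j\leq i}(Q^{-1})_{ij}(g-\mu_j)$. Consequently, on all of $(t_0,t)\times\Omega$,
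$$F_i+\frac{\mu_i}{q_{ii}}\leq Cg+F^*\one_{\{s\geq t-h\}}+C\sum_{j\to i}\mu_j .$$
Apply $U_i(t,s)$ and integrate over $s\in(t_0,t)$. We use the lower bound of Proposition~\ref{gauss} for $\mu_i$ and the upper bound for the right-hand side. This gives
\begin{equation}\label{key}
c_i(t)+\GG_{a_i}\mu_i(t)\leq C\Big(\|c^0\|_\infty+\GG_{A_i}g(t)+hF^*+\sum_{j\to i}\GG_{A_i}\mu_j(t)\Big).
\end{equation}
Here $hF^*\leq1$. Since $N\rho<N+2$, Lemma~\ref{lp} bounds $\|g(s)\|_N$. By H\"older's inequality,
$$\GG_{A_i}g(t)\leq C\int_{t_0}^t(t-s)^{-1/2}\|g(s)\|_N\,ds\leq C .$$
Let $S_i=\|c_i(t)\|_\infty+\|\GG_{a_i}\mu_i(t)\|_\infty$ and $L=1+\log(1/h)$. By \eqref{key} and Lemma~\ref{log},
$$S_i\leq C+C\sum_{j\to i}L^{\lambda_{ji}+\eps}S_j .$$
Iterating this inequality along chains, we find $S_i\leq CL^{\Lambda_Q+P\eps}$ for all $i$. Now $L\leq C(1+M)^\gamma$, and $t\leq t_1$ was arbitrary. Therefore
$$M\leq C(1+M)^{\gamma(\Lambda_Q+P\eps)} .$$
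The exponent is less than $1$, so \eqref{est} holds for all times below $T^*$. With the $L^1$-bound of Lemma~\ref{lp}, it follows that $T^*=T$ and that $c$ is bounded if $T<\infty$. If \eqref{mass} holds with $b_0=0$, then $\int_\Omega\langle e,c(t)\rangle$ is nonincreasing and \eqref{est} is uniform in time.

Finally, suppose that $\od_{i+1}<\ud_i$ for all $i<P$, and omit {\bf (H6)}. We can then choose $A_i<a_j$ for all $j<i$. Let $F^*\geq0$ be any upper bound for the $F_i$; one exists by {\bf (H4)}. Lemma~\ref{log} applies with $\lambda=0$, and \eqref{key} gives $S_i\leq C$ independently of $F^*$. \qed

\section{Proof of Corollary \ref{cor}}

The rates \eqref{comb} satisfy {\bf (H4)} and the growth bound in {\bf (H6)} with $\gamma=1$. Let $\bar h=\max_jh_j$ and $e=(\bar h,\ldots,\bar h,1)$. Since $\sum_i\alpha_j^i\geq1$ for each $j$, we have $\langle e,f\rangle\leq0$. Let $Q$ be the identity matrix with its last row replaced by $e$. Then $Qf\leq0$, and $Q^{-1}$ has negative entries only in its last row. Every chain therefore contains at most one arrow, so $\Lambda_Q=\max_{j<P}\lambda_{jP}<1$. Theorem~\ref{main} applies with $b_0=0$. \qed

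\section{Proof of Proposition \ref{blow}}

As in \cite{PS}, we construct the solution first and the reaction terms afterwards. We may assume $0\in\Omega$. For $0<t<T_*$ and $x\in\Omega$, let
$$n=n(t,x)=\max\big\{1,\,-\log_2\big(|x|+\sqrt{T_*-t}\,\big)\big\}.$$
The next lemma shows that the power of the logarithm in Lemma~\ref{log} is really lost, in a form which can be iterated. The sources are placed near the curve given by the law of the iterated logarithm, as suggested by Petrovskii's criterion \cite{Pe}.

\begin{lemma}\label{pulse}
Let $a,A>0$, $\alpha\geq0$ and $0<\beta<\alpha+(1-A/a)^+$. There are nonnegative $\mu_k\in C_c^\infty(Q_{T_*})$, $k\geq1$, with the following properties. Their supports shrink to $(T_*,0)$, we have $\mu_k\leq C5^k$, and $n\geq k/2$ on the support of $\mu_k$. The sum $\mu=\sum_k\mu_k$ satisfies
$$\GG_A\mu\leq Cn^\alpha,\qquad\GG_a\mu\geq n^\beta-C\qquad\text{on }Q_{T_*}.$$
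\end{lemma}

\begin{proof}
Let $\omega=1$ if $A<a$, and $\omega=0$ otherwise. Fix a unit vector $\mathbf e$, a small $\eta>0$, and $0\leq\varphi\in C_c^\infty((1-\eta,1)\times B(0,1))$ with integral $1$. Put
$$R_k^2=\frac{4A\omega\log k}{1-\eta},\qquad m_k=k^{\alpha-1+\omega-2\eta},\qquad
\mu_k(s,y)=m_k4^k\varphi\big(4^k(T_*-s),\,2^ky-R_k\mathbf e\big)$$
for $k\geq k_0$, and $\mu_k=0$ for $k<k_0$. We take $k_0$ so large that, for $k\geq k_0$, we have $R_k\leq k$ and $n\geq k/2$ on the support of $\mu_k$, and this support lies in $(0,T_*)\times B$ for a fixed ball $B\subset\Omega$ centered at $0$.

{\it Upper bound.} Only times with $0<t-s\leq4^{-k}$ contribute to $\GG_A\mu_k(t,x)$, and this term vanishes unless $T_*-t<4^{-k}$. We use a fraction $\eta$ of the Gaussian exponent to integrate in $y$, and bound the rest by means of the distance from $x$ to the support. This gives
$$\GG_A\mu_k(t,x)\leq Cm_k\exp\Big(-\frac{1-\eta}{4A}\Big[\big(\big|2^k|x|-R_k\big|-1\big)^+\Big]^2\Big).$$
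We distinguish three ranges of $k$.
\begin{enumerate}[1)]
\item If $k<n$, then $2^k|x|\leq1$ and the term is at most $Ck^{\alpha-1-\eta}$. These terms add up to at most $Cn^\alpha$.
\item If $n\leq k\leq n+\log_2n+6$, the term is at most $Cm_k\leq Cn^{\alpha-2\eta}$. These terms also add up to at most $Cn^\alpha$.
\item If $k>n+\log_2n+6$ and the term is not zero, then $|x|\geq2^{-n-1}$, so $2^k|x|\geq2k$. The term is at most $Ck^\alpha e^{-k^2/C}$, which is summable.
\end{enumerate}

{\it Lower bound.} It suffices to consider large $n$. Let $n/4\leq k\leq n/2$. For $(s,y)$ in the support of $\mu_k$ we have $(1-2\eta)4^{-k}\leq t-s\leq4^{-k}$ and $|x-y|_\Omega=|x-y|\leq(R_k+2)2^{-k}$. Since $\iint\mu_k=m_k2^{-kN}$,
$$\GG_a\mu_k(t,x)\geq m_k\exp\Big(-\frac{(R_k+2)^2}{4a(1-2\eta)}\Big)=k^{\beta'-1+o(1)},$$
where
$$\beta'=\alpha+\omega-2\eta-\frac{\omega A}{a(1-\eta)(1-2\eta)} .$$
Summing over these $k$ gives $\GG_a\mu\geq n^{\beta'+o(1)}$, and $\beta'>\beta$ if $\eta$ is small.
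\end{proof}

\begin{proof}[Proof of Proposition \ref{blow}]
For $0<a_i<\ud_i$, $A_i>\od_i$ and $\eps>0$, define
$$\alpha_1=0,\qquad\alpha_{i+1}=\big(\alpha_i+(1-A_i/a_{i+1})^+-\eps\big)^+ .$$
Since $\gamma\Lambda_*>1$, we can fix these parameters so that $\gamma\alpha_P>1$. If $1\leq i<P$ and $\alpha_{i+1}>0$, let $\mu^i=\sum_k\mu_k^i$ be given by Lemma~\ref{pulse} with
$$(a,A,\alpha,\beta)=(a_{i+1},A_i,\alpha_i,\alpha_{i+1}+\eps/2).$$
For all other $i\in\{0,\ldots,P\}$ let $\mu^i=0$. For a constant $c_*>0$ and $t<T_*$, set
$$c_i(t)=U_i(t,0)c_*+\int_0^tU_i(t,s)(\mu^{i-1}-\mu^i)(s)\,ds .$$
These functions are bounded on $Q_t$ for each $t<T_*$. Proposition~\ref{gauss} gives
$$c_i\geq C^{-1}c_*+C^{-1}\GG_{a_i}\mu^{i-1}-Cn^{\alpha_i}.$$
For each $i$, either $\alpha_i=0$ or $\GG_{a_i}\mu^{i-1}\geq n^{\alpha_i+\eps/2}-C$. For large $c_*$ we therefore have
\begin{equation}\label{low}
c_i\geq n^{\alpha_i}\geq1\quad\text{on }Q_{T_*},\qquad i=1,\ldots,P .
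\end{equation}
In particular $\|c_P(t)\|_\infty\to\infty$ as $t\to T_*$.

Let $\chi\in C^\infty(\R;[0,1])$ vanish on $(-\infty,1/2]$ and equal $1$ on $[1,\infty)$. Define $f_i=r_{i-1}-r_i$, where $r_0=r_P=0$ and
$$r_i(t,x,y)=\chi(y_i)\sum_k\mu_k^i(t,x)\,\chi\big((k/2)^{-\alpha_P}y_P\big)\geq0,\qquad 1\leq i<P .$$
Only the terms with $k\leq C|y_P|^{1/\alpha_P}$ are nonzero. Hence $f$ is smooth and
$$|f|\leq C\exp(C|y|^{1/\alpha_P})\leq K\exp(|y|^\gamma).$$
Since $r_i=0$ for $y_i=0$, {\bf (H4)} holds. Moreover $f_1+\ldots+f_i=-r_i$. By \eqref{low}, $r_i(t,x,c(t,x))=\mu^i(t,x)$, so $c$ solves \eqref{sys} on $[0,T_*)$.
\end{proof}

\begin{remark}
Let $\Omega=(-\pi/2,\pi/2)$, $D_i=d_i$ constant and $u_i=0$. Then the example can be made autonomous by adjoining the two species $e^{-t}$ and $2+e^{-d_1t}\sin x$, of which the first decays linearly and the second does not react. They determine $(t,x)$ smoothly, and $f$ has compact support in $(t,x)\in\R\times\Omega$. If they are listed first and have diffusivity $d_1$, the triangular structure and the value of $\Lambda$ are preserved.
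\end{remark}

\section{Proof of Proposition \ref{auto}}

We prescribe $c_1$ as a reaction front which closes in on $x=0$, and let $c_2$ receive the mass lost by $c_1$. We then show that $(t,|x|)\mapsto(c_1,c_2)$ is injective in the reaction zone, so that the rate is a function of $(c_1,c_2)$.

Fix $\delta\in(0,1)$ such that
$$\theta:=(1+\delta)d_1/d_2<1-1/\gamma .$$
Let $T_*=e^{-\sigma_0}$, where $\sigma_0\geq1$ is large and will be fixed in Step 2. We use the variables
$$\tau=T_*-t,\qquad\sigma=-\log\tau,\qquad z=x/\sqrt\tau,$$
in which
$$\pa_\sigma=\tau\pa_t-\frac x2\pa_x,\qquad\tau(\pa_t-d\pa_x^2)=\pa_\sigma+\frac z2\pa_z-d\pa_z^2 .$$
All functions are even in $x$, and we describe them for $x\geq0$.

\medskip\noindent{\it Step 1: a caloric function.}
Let $\omega(l)$ be the multiple of $(1+l^2)^{-(1+\delta)/2}$ with $\int_\R\omega=1$, and let
$$w=\int_0^\infty\cosh(kx)e^{-d_1k^2\tau}\omega(2\log k)\frac{dk}k=\int_0^\infty\cosh(\kappa z)e^{-d_1\kappa^2}\omega(\sigma+2\log\kappa)\frac{d\kappa}\kappa .$$
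Mixtures of exponentials of this kind go back to Robbins and Siegmund \cite{RS}. We have $w_t=d_1w_{xx}>0$ and $w|_{z=0}\leq1/2$. For $\sigma\geq1$ and $l\in\R$,
$$C^{-1}(1+|l|)^{-2}\leq\sigma^{1+\delta}\omega(\sigma+l)\leq C(1+|l|)^2,\qquad\sigma^{2+\delta}|\omega'(\sigma+l)|\leq C(1+|l|)^3 .$$
Put $\hat w=w-w|_{z=0}$. These bounds show that $\hat w=O(\sigma^{-1-\delta})$ for bounded $z$, and that $w_\sigma=d_1w_{zz}=O(\sigma^{-1-\delta})$ at $z=0$. Since $\max_\kappa(\kappa z-d_1\kappa^2)=z^2/(4d_1)$, they also give, as $z\to\infty$ and uniformly in $\sigma\geq1$,
$$\hat w,\ w_z=\sigma^{-1-\delta}e^{(1+o(1))z^2/(4d_1)},\qquad|\hat w_\sigma|+|w_{z\sigma}|\leq\sigma^{-2-\delta}e^{(1+o(1))z^2/(4d_1)} .$$
Let $F=\{z>0,\ 1\leq w\leq4\}$ be the front, with sections $F(\sigma)$. On $F$ we have $1/2\leq\hat w\leq4$, and $w_z\geq\hat w/z$ by convexity. Therefore, on $F$ and as $\sigma\to\infty$,
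\begin{equation}\label{front}
z^2=(4d_1(1+\delta)+o(1))\log\sigma,\qquad\frac1{2z}\leq w_z\leq\sigma^{o(1)},\qquad|w_\sigma|+|w_{z\sigma}|\leq\sigma^{-1+o(1)} .
\end{equation}
In particular, the front converges to $x=0$ as $t\to T_*$. We put $w=\infty$ for $t=T_*$, $x\neq0$, and define the reaction zone
$$\RR=\{(t,x)\in[0,T_*]\times(0,\pi]:\ w\geq1\}.$$
Its closure is $\RR\cup\{(T_*,0)\}$.

\medskip\noindent{\it Step 2: the first component.}
Choose a positive $p\in C^\infty(0,2\pi)$, symmetric about $\pi$, with $p''>0$ and $p(x)=x^{-2}$ for $x\leq1$. Let $V=\tau p(x)$, so that $V=z^{-2}$ for $x\leq1$. By \eqref{front}, for large $\sigma_0$ we have $x<1/2$ on $F$, and on $\RR$ we have $V\leq1/4$ and $z^2\geq\max\{8,4d_2\}$.

Let $\Psi$ be smooth and convex, with $\Psi(s)=3-s$ for $s\leq2$ and $\Psi(s)=0$ for $s\geq4$. Writing $s=w+V$, we define
$$c_1=4-w\quad\text{where }w\leq1,\qquad c_1=1+V+\Psi(s)\quad\text{where }w\geq1 .$$
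The two expressions agree for $1\leq w\leq3/2$, and $c_1=1+V$ for $w\geq4$. So $c_1$ extends to an even $2\pi$-periodic function, which is smooth on $[0,T_*]\times[-\pi,\pi]$ except at $(T_*,0)$. The rate $\mu:=-(\pa_t-d_1\pa_x^2)c_1$ vanishes outside $\RR$. On $\RR$,
$$\mu=(1+\Psi'(s))(p+d_1\tau p'')+d_1\Psi''(s)s_x^2\geq0 .$$
If $\mu\neq0$, then $s>2$. Altogether,
\begin{equation}\label{range}
1\leq c_1\leq3\ \text{ on }\RR,\qquad c_1>3\ \text{ outside }\RR,\qquad\mu=0\ \text{ where }c_1\geq9/4 .
\end{equation}

Let $\xi=1-\cos x\in(0,2]$. Smooth functions which are symmetric about $x=\pi$ are smooth functions of $(t,\xi)$ up to $\xi=2$. Since $-1\leq\Psi'\leq0$, we have on $\RR$
$$\pa_tc_1=\Psi'w_t-(1+\Psi')p<0,\qquad\pa_xc_1=\Psi'w_x+(1+\Psi')\tau p'\leq0 .$$
The sections of $\RR$ at fixed $\xi$ are intervals, because $w_t>0$. Thus $(t,\xi)\mapsto(c_1,\xi)$ is a diffeomorphism from $\RR$ onto
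\begin{equation}\label{image}
\big\{(y_1,\xi):\ 0<\xi\leq2,\ 1\leq y_1\leq\min\{3,c_1(0,\xi)\}\big\}.
\end{equation}
The sections of this set at fixed $y_1$ are intervals, because $c_1(0,\cdot)$ is nonincreasing. Let $\DD$ denote differentiation with respect to $\xi$ at fixed $c_1$.

For $x\leq1$ and $t<T_*$, the level curves of $c_1$ in $\RR$ are tangent to $Y=\pa_\sigma+\beta\pa_z$, where
$$\beta=-\frac{\pa_\sigma c_1}{\pa_zc_1}=\frac{-\Psi'w_\sigma}{\Psi'w_z-2(1+\Psi')z^{-3}} .$$
Hence $\beta=0$ where $w\geq4$, and $|\beta|\leq|w_\sigma|/w_z\leq\sigma^{-1+o(1)}$ on $F$. We have $Yt=\tau$ and $Yx=-\frac x2(1-2\beta/z)$. For large $\sigma_0$ it follows that
\begin{equation}\label{Y}
x^2/8\leq-Y\xi\leq x^2,\qquad\DD=(Y\xi)^{-1}Y\qquad(x\leq1,\ t<T_*).
\end{equation}
So $|\DD t|\leq8/z^2$ for $x\leq1$, while $\DD t=\tau p_\xi/p=O(T_*)$ for $x\geq1$. We now fix $\sigma_0$ so large that, in addition,
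\begin{equation}\label{slope}
d_2|\DD t|\leq1/2\quad\text{on }\RR .
\end{equation}

\medskip\noindent{\it Step 3: the potential of the rate on the line.}
For $\sigma\geq\sigma_0$ and $z\in\R$, let $m=0$ where $w\leq1$, and otherwise
$$m=(1+\Psi'(s))(z^{-2}+6d_1z^{-4})+d_1\Psi''(s)s_z^2,\qquad s=w+z^{-2}.$$
Then $\mu=m/\tau$ for $|x|\leq1$, and $m_\sigma=0$ unless $1\leq w\leq4$. On $F$ we have $s_z\geq1/(4z)$, and $\int_{F(\sigma)}\Psi''(s)s_z\,dz=1$. Hence \eqref{front} gives
\begin{equation}\label{m}
\sup_z m\leq\sigma^{o(1)},\qquad\sup_z|m_\sigma|\leq\sigma^{-1+o(1)},\qquad\int_{F(\sigma)}m\,dz\geq\sigma^{-o(1)} .
\end{equation}

Let $v$ be the heat potential solving $(\pa_t-d_2\pa_x^2)v=m/\tau$ on $(0,T_*)\times\R$ with $v|_{t=0}=0$. The source is integrable, and it is smooth up to $t=T_*$ away from $x=0$. Hence $v$ is also smooth up to $t=T_*$ away from $x=0$. In the variables $(\sigma,z)$,
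$$v(\sigma)=\int_0^{\sigma-\sigma_0}S_l\,m(\sigma-l)\,dl,$$
where $(S_l\phi)(z)$ is the mean of $\phi$ under the normal law with center $e^{-l/2}z$ and variance $2d_2(1-e^{-l})$. Let $\langle\phi\rangle$ be the mean of $\phi$ under the centered normal law of variance $2d_2$. Differentiating the Gaussian kernel, and then using $\langle S_l\phi\rangle=\langle\phi\rangle$, we find
$$|\pa_zS_l\phi|\leq\frac{C\sup|\phi|}{\sqrt{e^l-1}},\qquad|S_l\phi-\langle\phi\rangle|\leq\frac{C(1+|z|)\sup|\phi|}{\sqrt{e^l-1}} .$$
We subtract the two identities
\begin{align*}
v_\sigma&=S_{\sigma-\sigma_0}m(\sigma_0)+\int_0^{\sigma-\sigma_0}S_l\,m_\sigma(\sigma-l)\,dl,\\
\langle m(\sigma)\rangle&=\langle m(\sigma_0)\rangle+\int_0^{\sigma-\sigma_0}\langle m_\sigma(\sigma-l)\rangle\,dl .
\end{align*}
With \eqref{m}, we obtain $|v_\sigma-\langle m\rangle|\leq(1+|z|)\sigma^{-1+o(1)}$. Likewise $|v_z|\leq\sigma^{o(1)}$. On the other hand, $e^{-z^2/(4d_2)}=\sigma^{-\theta+o(1)}$ on $F$, so $\langle m\rangle\geq\sigma^{-\theta-o(1)}$. Since $\theta<1$, there is $\sigma_1>\sigma_0$ such that
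$$v_\sigma>0\quad\text{and}\quad Yv=v_\sigma+\beta v_z>0\qquad\text{on }F\cap\{\sigma\geq\sigma_1\}.$$

In the region $\{\sigma\geq\sigma_1,\ w\geq4,\ 0<x\leq1\}$ we have $m_\sigma=0$. There, $v_\sigma+C(x^2-2d_2\tau)$ solves the heat equation with diffusivity $d_2$, and $x^2-2d_2\tau\geq x^2/2$. This function is positive on the curve $w=4$. For large $C$ it is also positive on $\sigma=\sigma_1$ and on $x=1$, where $v_\sigma$ is bounded and $x$ is bounded away from $0$. The maximum principle gives $Yv=v_\sigma\geq-Cx^2$ in this region. Altogether,
\begin{equation}\label{Yv}
Yv\geq-Cx^2\qquad\text{on }\RR\cap\{\sigma_1\leq\sigma<\infty,\ x\leq1\}.
\end{equation}

Next let $(t,x)\in\RR$ with $t<T_*$ and $x$ small, and put $\ell=-2\log x\leq\sigma$. For $\ell/4\leq\sigma'\leq\ell/2$, the normal law defining $(S_{\sigma-\sigma'}\phi)(z)$ has center $xe^{\sigma'/2}\leq e^{-\ell/4}$ and variance $2d_2+O(e^{-\ell/2})$. Its density on $F(\sigma')$ is thus at least $\ell^{-\theta-o(1)}$. Integrating over these $\sigma'$ and using \eqref{m}, we get
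\begin{equation}\label{vlow}
v\geq\ell^{1-\theta-o(1)}\qquad\text{on }\RR,\text{ as }x\to0 .
\end{equation}
By continuity, this includes the points with $t=T_*$.

\medskip\noindent{\it Step 4: the second component.}
Let $\tilde v\geq0$ be the $2\pi$-periodic solution of $(\pa_t-d_2\pa_x^2)\tilde v=\mu$ with $\tilde v|_{t=0}=0$. Like $v$, it is smooth on $[0,T_*]\times[-\pi,\pi]$ except at $(T_*,0)$. The difference $\tilde v-v$ solves the homogeneous heat equation for $|x|<1$, with bounded initial and lateral values. It is therefore smooth near $(T_*,0)$, and it is even. Thus $Y(\tilde v-v)=O(\tau+x^2)=O(x^2)$ on $\RR$ near $(T_*,0)$.

By \eqref{Y} and \eqref{Yv}, $\DD\tilde v$ is bounded above on $\RR$ near $(T_*,0)$. By compactness, it is bounded above on all of $\RR$. On the other hand, \eqref{slope} gives
$$\DD\big(e^{-d_2t}\cos x\big)=-e^{-d_2t}\big(1+d_2(1-\xi)\DD t\big)\leq-\tfrac12e^{-d_2}.$$
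For a large constant $K_0$, the function
$$c_2=1+\tilde v+K_0\big(1+e^{-d_2t}\cos x\big)\geq1$$
therefore satisfies $\DD c_2\leq-1$ on $\RR$. It also solves $(\pa_t-d_2\pa_x^2)c_2=\mu$.

By \eqref{vlow}, $c_2\geq\ell^{1-\theta-o(1)}$ on $\RR$ as $x\to0$. Following the front, we see that $\|c_2(t)\|_\infty\to\infty$ as $t\to T_*$. By \eqref{front} and \eqref{m} on $F$, and by the explicit formula where $w\geq4$, we have $\mu\leq Cx^{-3}=Ce^{3\ell/2}$ on $\RR$. Since $\gamma(1-\theta)>1$,
\begin{equation}\label{growth}
\mu\leq K_1\exp(c_2^\gamma)\quad\text{on }\RR
\end{equation}
for some $K_1>0$.

\medskip\noindent{\it Step 5: the nonlinearity.}
Consider $\Phi=(c_1,c_2)$ on $\RR$, in the variables $(t,\xi)$. Since $\DD c_2\leq-1$ and the sections of \eqref{image} at fixed $y_1$ are intervals, $\Phi$ is injective and its Jacobian does not vanish. Since $c_2\to\infty$ at $(T_*,0)$, the map $\Phi$ is proper. It is thus a homeomorphism onto a closed set $\Sigma\subset[1,3]\times[1,\infty)$.

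Near each point of $\RR$, both $\Phi$ and $\mu$ extend smoothly to a full neighborhood in the $(t,\xi)$-plane, and the extension of $\mu$ can be taken nonnegative. Indeed, $\mu>0$ where $t=T_*$ or $\xi=2$, and at all other points the formulas of Step 2 provide the extension. By the inverse function theorem, the continuity of $\Phi^{-1}$ and \eqref{growth}, each point of $\Sigma$ has a neighborhood $O\subset(0,\infty)^2$ with a smooth function $g_O$ such that
$$g_O\circ\Phi=\mu\ \text{ on }\Phi^{-1}(O),\qquad0\leq g_O(y)\leq2K_1\exp(y_2^\gamma)\ \text{ on }O .$$
We glue these functions, and the zero function on $\R^2\setminus\Sigma$, by a partition of unity. We then multiply by a smooth cut-off function of $y_1$ with values in $[0,1]$ which equals $1$ on $[1,9/4]$ and is supported in $(1/2,3)$.

The resulting $g\in C^\infty(\R^2)$ satisfies $0\leq g\leq4K_1y_1\exp(y_2^\gamma)$ on $\R_+^2$. By \eqref{range}, $g(c_1,c_2)=\mu$ both on $\RR$ and outside $\RR$. Hence $(c_1,c_2)$ is a smooth positive solution of \eqref{model} on $[0,T_*)$. Being even and $2\pi$-periodic, it satisfies the Neumann conditions at $x=\pm\pi$. By Step 4, it blows up at $T_*$. \qed

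\begin{thebibliography}{99}

\bibitem{AS} D.~G. Aronson and J.~Serrin.
Local behavior of solutions of quasilinear parabolic equations.
{\em Arch. Rational Mech. Anal.}, 25:81--122, 1967.

\bibitem{Ba} A.~Barabanova.
On the global existence of solutions of a reaction-diffusion equation with exponential nonlinearity.
{\em Proc. Amer. Math. Soc.}, 122:827--831, 1994.

\bibitem{BFPR} D.~Bothe, A.~Fischer, M.~Pierre, and G.~Rolland.
Global wellposedness for a class of reaction-advection-anisotropic-diffusion systems.
{\em J. Evol. Equ.}, 17:101--130, 2017.

\bibitem{Da} E.~B. Davies.
Explicit constants for Gaussian upper bounds on heat kernels.
{\em Amer. J. Math.}, 109:319--333, 1987.

\bibitem{DA} R.~Douaifia and S.~Abdelmalek.
Global existence and uniform bounds for reaction-diffusion systems with super-exponential nonlinearities on bounded domains.
arXiv:2612.17022, 2026.

\bibitem{FMTY} W.~E. Fitzgibbon, J.~Morgan, B.~Q. Tang, and H.-M. Yin.
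Reaction-diffusion-advection systems with discontinuous diffusion and mass control.
{\em SIAM J. Math. Anal.}, 53:6771--6803, 2021.

\bibitem{HY} A.~Haraux and A.~Youkana.
On a result of K.~Masuda concerning reaction-diffusion equations.
{\em Tohoku Math. J.}, 40:159--163, 1988.

\bibitem{HLV} M.~A. Herrero, A.~A. Lacey, and J.~J.~L. Vel\'azquez.
Global existence for reaction-diffusion systems modelling ignition.
{\em Arch. Rational Mech. Anal.}, 142:219--251, 1998.

\bibitem{HMP} S.~L. Hollis, R.~H. Martin, Jr., and M.~Pierre.
Global existence and boundedness in reaction-diffusion systems.
{\em SIAM J. Math. Anal.}, 18:744--761, 1987.

\bibitem{Ko} S.~Kouachi.
A surprising regularizing effect of the nonlinear semigroup associated to the semilinear heat equation and applications to reaction diffusion systems.
arXiv:2409.06606, 2024.

\bibitem{LRR} J.~La, J.-M. Roquejoffre, and L.~Ryzhik.
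A uniform bound for solutions to a thermo-diffusive system.
arXiv:2304.08922, 2023.

\bibitem{LR} K.~Leontev and L.~Ryzhik.
On the uniform bound of solutions to a thermo-diffusive system.
arXiv:2608.19111, 2026.

\bibitem{LM} J.-L. Lions and E.~Magenes.
{\em Non-homogeneous boundary value problems and applications, Vol.~I}.
Springer, 1972.

\bibitem{MP} R.~H. Martin and M.~Pierre.
Nonlinear reaction-diffusion systems.
In {\em Nonlinear Equations in the Applied Sciences}, pages 363--398. Academic Press, 1992.

\bibitem{Mo} J.~Morgan.
Global existence for semilinear parabolic systems.
{\em SIAM J. Math. Anal.}, 20:1128--1144, 1989.

\bibitem{MT} J.~Morgan and B.~Q. Tang.
Global well-posedness for volume-surface reaction-diffusion systems.
{\em Commun. Contemp. Math.}, 25, 2023.

\bibitem{Na} J.~Nash.
Continuity of solutions of parabolic and elliptic equations.
{\em Amer. J. Math.}, 80:931--954, 1958.

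\bibitem{NS} J.~R. Norris and D.~W. Stroock.
Estimates on the fundamental solution to heat flows with uniformly elliptic coefficients.
{\em Proc. London Math. Soc.}, 62:373--402, 1991.

\bibitem{Pe} I.~Petrowsky.
Zur ersten Randwertaufgabe der W\"armeleitungsgleichung.
{\em Compositio Math.}, 1:383--419, 1935.

\bibitem{Pi} M.~Pierre.
Global existence in reaction-diffusion systems with control of mass: a survey.
{\em Milan J. Math.}, 78:417--455, 2010.

\bibitem{PS} M.~Pierre and D.~Schmitt.
Blowup in reaction-diffusion systems with dissipation of mass.
{\em SIAM Rev.}, 42:93--106, 2000.

\bibitem{RS} H.~Robbins and D.~Siegmund.
Boundary crossing probabilities for the Wiener process and sample sums.
{\em Ann. Math. Statist.}, 41:1410--1429, 1970.

\bibitem{Wa} W.~Wang.
Uniform bounds for a thermo-diffusive system beyond exponential growth.
arXiv:2609.06741, 2026.

\end{thebibliography}
\end{document}
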